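\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\R{\mathbf R}\def\fT{\mathbf T}
\def\bS{\mathbb S}\def\bP{\mathbb P}\def\bE{\mathbb E}\def\bF{\mathbb F}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cX{\mathcal X}
\def\sB{\mathscr B}\def\sH{\mathscr H}
\def\fm{\mathsf m}\def\fd{\mathsf d}\def\fe{\mathsf e}
\def\fn{\mathsf n}\def\fp{\mathsf p}\def\ff{\mathsf f}
\def\ve{\varepsilon}\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

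\begin{document}
\allowdisplaybreaks

\title[Generic Rayleigh--Taylor instability]{Rayleigh--Taylor instability of the viscous surface wave in an infinitely deep ocean: all growing directions and generic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous incompressible fluid of variable density and infinite depth, lying below a free surface without surface tension. The equilibrium density $\rho_0$ is only required to have a positive derivative at one point. We first prove that \emph{every} perturbation $V$ which grows exponentially under the linearized flow, at any rate $\lambda>0$, is nonlinearly unstable: all compatible data $\delta V+o(\delta)$ produce a velocity of fixed $L^2$ size within a time $(\lambda^{-1}+o(1))|\log\delta|$. No spectral gap is assumed. If $\rho_0$ has a limit at infinite depth, the time is at most $\lambda^{-1}|\log\delta|+O(1)$, and this bound is attained. We then prove that the solutions issued from an \emph{open and dense} subset of a fixed ball around the equilibrium leave that ball. These results remove the restrictions on the profile, the growth rates and the coefficients in a theorem of T.-T. Nguyen, which concerns certain finite sums of normal modes.
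\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask which small perturbations of a stratified viscous ocean trigger the Rayleigh--Taylor (RT) instability. Fix $L>0$ and let $\fT^2=(\R/2\pi L\mathbb Z)^2$. The fluid fills the region
\[
\Omega(t)=\{x\in\fT^2\times\R:\ x_3<\eta(t,x_1,x_2)\},
\]
whose boundary $\Gamma(t)$ has outer unit normal $n$. Its density, velocity and pressure obey
\begin{equation}\label{EqNS}
\begin{cases}
\partial_t\tilde\rho+\tilde u\cdot\nabla\tilde\rho=0,\qquad \dv\tilde u=0&\text{in }\Omega(t),\\
\tilde\rho(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u)+\nabla\tilde p=\mu\Delta\tilde u-g\tilde\rho e_3&\text{in }\Omega(t),\\
(\tilde p\,\Id-\mu\bS\tilde u)n=p_{atm}n&\text{on }\Gamma(t),\\
\partial_t\eta=\tilde u_3-\tilde u_1\partial_1\eta-\tilde u_2\partial_2\eta&\text{on }\Gamma(t),
\end{cases}
\end{equation}
where $\mu,g>0$ and $p_{atm}$ are constants and $\bS u=\nabla u+\nabla u^T$. A profile $\rho_0$ on $\R_-=(-\infty,0)$ gives an equilibrium $(\tilde\rho,\tilde u,\tilde p,\eta)=(\rho_0(x_3),0,P_0(x_3),0)$, with $P_0'=-g\rho_0$ and $P_0(0)=p_{atm}$. We put $\rho_+=\rho_0(0)$ and assume throughout that
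\begin{equation}\label{H1}
\rho_0\in W^{3,\infty}(\R_-),\qquad \inf\rho_0>0.
\end{equation}
The RT condition is
\begin{equation}\label{H2}
\rho_0'(x_3)>0\quad\text{for some }x_3<0.
\end{equation}
For some refinements we also use
\begin{equation}\label{H3}
\limsup_{x_3\to-\infty}\rho_0'(x_3)\le0,
\end{equation}
which holds whenever $\rho_0$ has a limit at $-\infty$.

The closest earlier work is that of Nguyen \cite{Ngu22}, for smooth nondecreasing profiles which are constant below a finite depth. He constructs infinitely many growing normal modes $e^{\lambda_jt}V_j$. In \cite[Theorem 2.2]{Ngu22} he shows that data $\delta\sum_{j\le N}c_jV_j+O(\delta^2)$ lead to a velocity whose $L^2$ norm is bounded below independently of $\delta$, under three conditions. The modes have a common wave vector, the fastest of them has a rate above $2\Lambda/3$, where $\Lambda$ is the maximal growth rate, and its amplitude exceeds twice the sum of the other amplitudes.

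Our aim is to remove these conditions and to go beyond sums of modes. Under \eqref{H1}--\eqref{H2} alone, we show that every linearly growing direction is nonlinearly unstable, and that the data whose solutions stay near the equilibrium form a closed nowhere dense set.

The difficulty is that a slowly growing perturbation feeds faster ones through the nonlinearity. These may overtake it, so that the linear solution ceases to be an approximation long before the escape time. Moreover, without \eqref{H3} we have neither normal modes nor a spectral gap at our disposal. We proceed as follows.
\begin{enumerate}
\item[Step 1.] We attach to each rate $\gamma>0$ a quadratic form $Q_\gamma$ which becomes positive along exactly those linear solutions whose growth rate exceeds $\gamma$.
\item[Step 2.] We show that, in Lagrangian coordinates, the nonlinear flow over a unit of time is a small Lipschitz perturbation of the linear flow.
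\item[Step 3.] We propagate the inequality $Q_\gamma\ge0$, paying for each nonlinear error by a small decrease of $\gamma$. The resulting growth makes these decreases summable.
\item[Step 4.] We apply this to the difference of two solutions, relabelling the particles after each unit of time. It follows that any solution which stays near the equilibrium is itself unstable.
\end{enumerate}

The instability goes back to Rayleigh \cite{Ray83} and Taylor \cite{Tay50}; see \cite[Chapter X]{Cha61} for the classical viscous theory. Many nonlinear results use the schemes of Guo and Strauss \cite{GS95} or Grenier \cite{Gre00} and start from a mode of maximal or nearly maximal rate. We mention \cite{HG03} for inviscid fluids, \cite{WT12} for two viscous layers, and \cite{JJ14,Jia15} for viscous fluids in bounded domains, where \cite{Jia15} needs no sign condition other than \eqref{H2}. Infinite families of modes are obtained in \cite{LN20,Ngu22a,BNS26}, and the idea of superposing them in the nonlinear problem appears in \cite{Ngu22a}. More recently, \cite{JW25} quantified the potential energy released by the instability in two dimensions, \cite{GGHSY26} proved growth of symmetric unstable interfaces in Stokes flow, and \cite{BMN26} treated the porous media equation, with a gap condition at infinity in the unbounded case. Unstable manifolds for inviscid stratified or free boundary flows are constructed in \cite{LWZ26,SZ26,SY26}. The Rutman--Daleckii theorem (see \cite{GTZ16}) needs no spectral gap, but it provides some unstable data rather than instability in a prescribed direction.

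Several of our tools are classical. The forms $\sB_\gamma$ below are those of the modified variational method of Guo and Tice \cite{GT11}. The form $Q_\gamma$ is a Chetaev function \cite{Che61}, and the moving parameter plays the role of the Dirichlet quotient in logarithmic convexity arguments \cite{AN67}. For invariant cones and the Lyapunov--Perron method we refer to \cite{CJ18,Hen81}. Inequality \eqref{LY} is of Lasota--Yorke type \cite{LY73}, and our correction of the initial data is a version of that in \cite{JT13}.

The theorems are stated in Section \ref{SecMain}. Section \ref{SecLin} treats the linearized problem, Section \ref{SecApriori} contains the nonlinear estimates, and Section \ref{SecNonlin} proves the instability results. The facts we need about the Stokes system are proved in the appendix.

We write $\Omega=\fT^2\times\R_-$ and $\Gamma=\partial\Omega$. Function spaces are real and are taken over $\Omega$ unless indicated. The horizontal gradient is $\nabla_h$, and $\bar f(x_3)$ is the horizontal mean of $f$. The constants in $\lesssim$ depend only on $\mu,g,L,\rho_0$. Constants $C,c>0$ may also depend on parameters already fixed in the argument, but never on $\delta$ or on time. For a bilinear form we abbreviate $B(\varphi)=B(\varphi,\varphi)$.

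\section{The governing equations and main results}\label{SecMain}

\subsection{Formulation in Lagrangian coordinates}

We measure perturbations with the unknowns of \cite{Ngu22}. Extend $\eta$ to a function $\theta$ on $\Omega$ by multiplying its Fourier mode $\mathbf k\ne0$ by $e^{|\mathbf k|x_3}$ and its mean by $e^{x_3}$. This is the Poisson extension when $\eta$ has zero mean, and $\|\theta\|_{H^3}$ is comparable to $\|\eta\|_{H^{5/2}(\Gamma)}$. With $\Theta=\Id+\theta e_3$, set
\[
\zeta=\tilde\rho\circ\Theta-\rho_0-\rho_0'\theta,\qquad u=\tilde u\circ\Theta,\qquad U=(\zeta,u,\eta).
\]
Let $\cU$ be the space of triples with finite norm
\[
\cE(U)=\|\zeta\|_{H^2}+\|u\|_{H^2}+\|\eta\|_{H^{5/2}(\Gamma)}.
\]

In the proofs we follow the particles, as in \cite{Bea81}. Let $X(t)=\Id+\xi(t):\Omega\to\Omega(t)$ satisfy $\partial_tX=\tilde u\circ X$, and put
\[
\sigma=\tilde\rho\circ X-\rho_0,\qquad v=\tilde u\circ X,\qquad q=\tilde p\circ X-P_0+g\rho_0\xi_3.
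\]
The Lagrangian state is $W=(\sigma,\xi,v)\in\cX:=H^2\times (H^3)^3\times (H^2)^3$. The choice $X(0)=\Theta(0)$ corresponds to $W(0)=\iota U(0)$, where
\[
\iota U=(\zeta+\rho_0'\theta,\ \theta e_3,\ u).
\]
Let $\cA=(\nabla X)^{-T}$ and $J=\det\nabla X$. Define $\nabla_\cA,\dv_\cA,\bS_\cA$ by replacing $\partial_i$ with $\sum_j\cA_{ij}\partial_j$. Since $\cA e_3+\nabla_\cA\xi_3=e_3$, system \eqref{EqNS} becomes $\partial_t\sigma=0$, $\partial_t\xi=v$ and
\[
\begin{cases}
(\rho_0+\sigma)\partial_tv+\nabla_\cA q-\mu\dv_\cA\bS_\cA v=g\rho_0'\xi_3\cA e_3-g\sigma e_3,\quad \dv_\cA v=0&\text{in }\Omega,\\
((q-g\rho_+\xi_3)\Id-\mu\bS_\cA v)\cA e_3=0&\text{on }\Gamma.
\end{cases}
\]
By the Piola identity $\sum_j\partial_j(J\cA_{ij})=0$, this is the system
\begin{equation}\label{EqL}
\begin{cases}
\partial_t\sigma=0,\qquad\partial_t\xi=v,\qquad \dv v=\dv R&\text{in }\Omega,\\
\rho_0\partial_tv+\nabla q-\mu\dv\bS v+g(\sigma-\rho_0'\xi_3)e_3=f&\text{in }\Omega,\\
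((q-g\rho_+\xi_3)\Id-\mu\bS v)e_3=h&\text{on }\Gamma,
\end{cases}
\end{equation}
in which $F=(f,R,h)$ is the following function of $Z=(W,q)$, defined in all of $\Omega$:
\begin{equation}\label{EqF}
\begin{split}
f&=-\sigma\partial_tv+(\Id-\cA)\nabla q+\mu(\dv_\cA\bS_\cA v-\dv\bS v)+g\rho_0'\xi_3(\cA-\Id)e_3,\\
R&=(\Id-J\cA^T)v,\qquad h=\mu\big(\cA^{-1}(\bS_\cA v)\cA-\bS v\big)e_3.
\end{split}
\end{equation}

By a \emph{solution} we mean a strong solution: the maps $X(t)$ are bi-Lipschitz and, on bounded time intervals, $W\in C_t\cX$ and $v\in L^2_tH^3\cap H^1_tH^1$. The equation then gives $\nabla q\in L^2_tH^1$. The mean $\bar q$ need not decay. We call $W$ \emph{compatible} if the velocity $\tilde u$ that it describes is divergence free and exerts no tangential stress on the surface. Equivalently,
\begin{equation}\label{Compat}
\dv v=\dv R\ \text{ in }\Omega,\qquad \mu(\bS v)_{i3}+h_i=0\ \text{ on }\Gamma\quad(i=1,2).
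\end{equation}
We call $U$ compatible if $\iota U$ is. Small compatible data generate unique local solutions (Proposition \ref{PropFlow}). Let $\cX_0\subset\cX$ be the subspace defined by \eqref{Compat} with $R=h=0$, and let $\cU_0=\iota^{-1}\cX_0$.

\subsection{The linearized equations and main results}

The linearization of \eqref{EqNS} is
\begin{equation}\label{EqLin}
\begin{cases}
\partial_t\zeta+\rho_0'u_3=0,\quad\rho_0\partial_tu+\nabla q-\mu\Delta u+g\zeta e_3=0,\quad\dv u=0&\text{in }\Omega,\\
\partial_t\eta=u_3,\quad((q-g\rho_+\eta)\Id-\mu\bS u)e_3=0&\text{on }\Gamma.
\end{cases}
\end{equation}
For $V\in\cU_0$, let $u_V(t)$ be the velocity of the solution with initial value $V$, and define
\[
\lambda(V)=\max\Big(0,\ \limsup_{t\to\infty}\frac1t\log\|u_V(t)\|_{L^2}\Big),\qquad\Lambda=\sup_{V\in\cU_0}\lambda(V).
\]
The first theorem describes the growing directions.

\begin{theorem}\label{ThmLin}
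\begin{enumerate}
\item The rate $\Lambda$ is finite, and it is positive if and only if \eqref{H2} holds. For each $\gamma\ge0$, the set $\{V:\lambda(V)\le\gamma\}$ is a closed subspace of $\cU_0$. Under \eqref{H2}, the subspace $\{V:\lambda(V)=0\}$ has infinite codimension.
\item Assume \eqref{H2} and \eqref{H3}. There are positive numbers $\lambda_1\ge\lambda_2\ge\cdots$ tending to $0$ and normal modes $e^{\lambda_jt}V_j$, with $V_j=(-\rho_0'\varphi_{j,3},\lambda_j\varphi_j,\varphi_{j,3}|_\Gamma)\in\cU_0$, such that the functionals
\[
\ell_j(\zeta,u,\eta)=\int_\Omega\rho_0u\cdot\varphi_j-\frac g{\lambda_j}\Big(\int_\Omega\zeta\varphi_{j,3}+\rho_+\int_\Gamma\eta\varphi_{j,3}\Big)
\]
satisfy $\ell_i(V_j)=\delta_{ij}$ and $\lambda(V)=\max\{\lambda_j:\ell_j(V)\ne0\}$, where $\max\emptyset=0$. If $\lambda(V)>0$, then $e^{-\lambda(V)t}\|u_V(t)\|_{L^2}$ has a finite positive limit.
\end{enumerate}
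\end{theorem}

Our main result is that all growing directions are nonlinearly unstable.

\begin{theorem}\label{ThmNonlin}
\begin{enumerate}
\item Assume \eqref{H2}. For every $\lambda_*>0$ there is $\nu>0$ with the following property. Let $V\in\cU_0$ satisfy $\lambda(V)\ge\lambda_*$, and let $U^\delta$ be any compatible data with $\cE(U^\delta-\delta V)=o(\delta)$ as $\delta\to0^+$. For small $\delta$, the solution issued from $U^\delta$ exists up to a time $T^\delta$ such that
\begin{equation}\label{Escape}
\|u^\delta(T^\delta)\|_{L^2}\ge\nu,\qquad T^\delta\le\Big(\frac1{\lambda(V)}+o(1)\Big)|\log\delta|.
\end{equation}
If \eqref{H3} holds, then $T^\delta\le|\log\delta|/\lambda(V)+O(1)$.
\item If \eqref{H2} fails, there is no escape in logarithmic time. More precisely, for every $\gamma>0$ there are $C,c>0$ such that solutions with compatible data exist and satisfy $\cE(U(t))\le Ce^{\gamma t}\cE(U(0))$ as long as $e^{\gamma t}\cE(U(0))\le c$.
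\end{enumerate}
\end{theorem}

Compatible data $\delta V+O(\delta^2)$ exist for every $V\in\cU_0$ (Section \ref{SecLocal}). The theorem applies in particular to every nonzero finite sum of growing modes, whatever their wave vectors, rates and coefficients. A single $\nu$ serves for the open dense set of directions $\{\lambda(V)>\Lambda/2\}$.

For suitable data, even a slow linear solution is followed up to a fixed amplitude.

\begin{theorem}\label{ThmTrack}
Assume \eqref{H2} and \eqref{H3}. Let $V\in\cU_0$ and $\lambda>0$, with $\lambda\ge\lambda(V)$. Put $\varpi(s)=s^2|\log s|$ if $2\lambda$ is one of the $\lambda_j$, and $\varpi(s)=s^2$ otherwise. There are $C,\nu>0$ and, for small $\delta$, compatible data with $\cE(U^\delta-\delta V)\le C\varpi(\delta)$ whose solutions exist and satisfy
\begin{equation}\label{Track}
\|u^\delta(t)-\delta u_V(t)\|_{L^2}\le C\varpi(\delta e^{\lambda t})\qquad\text{as long as }\delta e^{\lambda t}\le\nu.
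\end{equation}
If $\lambda>\Lambda/2$, then every compatible family $\delta V+O(\delta^2)$ satisfies \eqref{Track} for some $C,\nu$.
\end{theorem}

Take $\lambda=\lambda(V)>0$. By Theorem \ref{ThmLin}(2), $\|u^\delta(t)\|_{L^2}$ is then comparable to $\delta e^{\lambda t}$ when $t$ is large and $\delta e^{\lambda t}$ is small. So the time bound in Theorem \ref{ThmNonlin} is attained, and the last assertion above contains the conclusion of \cite[Theorem 2.2]{Ngu22} in our class of solutions. If $\lambda(V)=0$, we may take $\lambda$ arbitrarily small, so no bound $T^\delta\le C|\log\delta|$ holds for all families $\delta V+o(\delta)$. Under \eqref{H3}, the class of directions in Theorem \ref{ThmNonlin} is therefore optimal.

Finally we consider all the data in a fixed ball. Let $\cM_\ve$ be the set of compatible $U$ with $\cE(U)<\ve$. For small $\ve$ it is a smooth manifold modelled on $\cU_0$. Let $\cK_\ve\subset\cM_\ve$ consist of the data whose solution is global and satisfies $\cE(U(t))\le\ve$ for all $t\ge0$.

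\begin{theorem}\label{ThmGeneric}
Assume \eqref{H2}. There are $\nu>\ve_0>0$ such that, for $0<\ve\le\ve_0$, the set $\cK_\ve$ is closed and nowhere dense in $\cM_\ve$. Every element of $\cK_\ve$ is a limit of compatible data whose solutions reach $\|u(t)\|_{L^2}\ge\nu$.

If \eqref{H3} also holds and $N\ge1$, then for $\ve\le\ve_0(N)$ the set $\cK_\ve$ lies in a Lipschitz submanifold of codimension at least $N$.
\end{theorem}

We do not prove that $\nu$ in Theorem \ref{ThmNonlin} can be taken independent of $\lambda_*$, nor stability for all times when $\rho_0'\le0$. In Theorem \ref{ThmGeneric}, generic solutions leave the ball in the norm $\cE$, and we do not claim that all of them become large in $L^2$.

\section{The linear analysis}\label{SecLin}

\subsection{The linear flow}

On a time interval $(0,\tau)$ with $\tau\le1$, let $\bE^l=C_tH^l\cap L^2_tH^{l+1}\cap H^1_tH^{l-1}$ for $l=1,2$. Let $\bF$ be the space of $F=(f,R,h)$ with
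\[
f\in L^2_tH^1,\qquad R\in C_tH^1\cap H^1_tH^1,\qquad \dv R,\ h\in\bE^1.
\]
These spaces carry the sums of the norms involved. The next lemma is proved in Appendix \ref{AppStokes}.

\begin{lemma}\label{LemStokes}
Let $F\in\bF$ and $v_0\in H^2$ satisfy \eqref{Compat} at $t=0$. The problem
\[
\rho_0\partial_tv+\nabla q-\mu\dv\bS v=f,\quad\dv v=\dv R,\quad(q\,\Id-\mu\bS v)e_3=h\text{ on }\Gamma,\quad v(0)=v_0
\]
has a unique solution with $v\in\bE^2$ and $\nabla q\in L^2_tH^1$. For some $C_0\ge1$ independent of $\tau$,
\[
\|v\|_{\bE^2}+\|\nabla q\|_{L^2_tH^1}\le C_0(\|v_0\|_{H^2}+\|F\|_\bF).
\]
\end{lemma}

With this constant $C_0$, we equip $\cX$ with a strong and a weak norm,
\[
\|W\|=\|\sigma\|_{H^2}+\|\xi\|_{H^3}+C_0\|v\|_{H^2},\qquad\|W\|_w=\|\sigma\|_{L^2}+\|\xi\|_{H^1}+\|v\|_{L^2}.
\]
For $Z=(W,q)$ we put $\tn Z=\sup_t\|W(t)\|+\|v\|_{\bE^2}+\|\nabla q\|_{L^2_tH^1}$. We shall use the symmetric forms
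\[
\fm(\varphi)=\int_\Omega\rho_0|\varphi|^2,\qquad\fd(\varphi)=\frac\mu2\int_\Omega|\bS\varphi|^2,\qquad\fe(\varphi)=g\rho_+\int_\Gamma\varphi_3^2-g\int_\Omega\rho_0'\varphi_3^2
\]
and the space $\cV=\{\varphi\in H^1:\dv\varphi=0\}$. Korn's inequality, summed over slabs of unit depth, gives $\fm(\varphi)+\fd(\varphi)\gtrsim\|\varphi\|_{H^1}^2$.

\begin{proposition}\label{PropLin}
If $W(0)\in\cX$ and $F\in\bF$ satisfy \eqref{Compat} at $t=0$, then \eqref{EqL} has a unique solution, and uniformly in $\tau$,
\begin{equation}\label{LinEst}
\tn Z\lesssim\|W(0)\|+\|F\|_\bF.
\end{equation}
For $F=0$ this defines a semigroup $\cT_t$ on $\cX_0$. With $\cT=\cT_1$, we have
\begin{equation}\label{LY}
\sup_{t\le1}\|\cT_tW\|_w\lesssim\|W\|_w,\qquad\|\cT W\|\le\|W\|+C\|W\|^{1/2}\|W\|_w^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Move the gravity terms $F_g=(g(\rho_0'\xi_3-\sigma)e_3,0,g\rho_+\xi_3e_3)$ to the right side. They do not affect \eqref{Compat}. If $\xi=\xi(0)+\int_0^tv$, then
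\[
\|F_g\|_\bF^2\lesssim\|\sigma\|_{H^1}^2+\|\xi(0)\|_{H^2}^2+\int_0^\tau\|v(t)\|_{H^2}^2dt.
\]
By Lemma \ref{LemStokes}, the squared norms $y_j(\tau)$ of the differences of successive Picard iterates satisfy $y_{j+1}(\tau)\le C\int_0^\tau y_j$. Hence the iterates converge. Gronwall's lemma gives \eqref{LinEst} and uniqueness.

Let $F=0$ and $\tau=1$. Integration by parts (see \eqref{Green}) gives
\begin{equation}\label{Weak}
\fm(\partial_tv,\varphi)+\fd(v,\varphi)+\fe(\xi,\varphi)+g\int_\Omega\sigma\varphi_3=0\qquad(\varphi\in\cV).
\end{equation}
The choice $\varphi=v$, together with $\partial_t\xi=v$ and Korn's inequality, yields
\[
\frac d{dt}\big(\fm(v)+\|\xi\|_{H^1}^2\big)\le C\big(\fm(v)+\|\xi\|_{H^1}^2+\|\sigma\|_{L^2}^2\big).
\]
This proves the first bound in \eqref{LY}. By interpolation,
\[
I:=\sup_{t\le1}\big(\|\sigma\|_{H^1}+\|\xi(t)\|_{H^2}+\|v(t)\|_{H^1}\big)\lesssim\|W\|^{1/2}\|W\|_w^{1/2}.
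\]
Since $\|F_g\|_\bF\lesssim I$, Lemma \ref{LemStokes} gives $\|\xi(1)\|_{H^3}\le\|\xi(0)\|_{H^3}+C_0\|v(0)\|_{H^2}+CI$. The pair $(tv,tq)$ solves the Stokes problem with zero initial value and right side $tF_g+(\rho_0v,0,0)$, so $\|v(1)\|_{H^2}\lesssim I$. Adding these estimates proves the second bound.
\end{proof}

Define $\fp W=(\sigma-\rho_0'\xi_3,v,\xi_3|_\Gamma)$. Then $\fp\iota=\Id$, and the solution of \eqref{EqLin} with initial value $V$ is $\fp\cT_t\iota V$. Elements of $\ker\fp$ are stationary for $\cT_t$ and have zero velocity. As $W-\iota\fp W\in\ker\fp$, the velocity $v_W(t)$ of $\cT_tW$ equals $u_{\fp W}(t)$. We write $\lambda(W)=\lambda(\fp W)$.

\subsection{A family of quadratic forms}

Let $\bP$ be the $\fm$-orthogonal projection of $L^2$ onto the divergence free fields. It is bounded on $H^1$ (Appendix \ref{AppStokes}). For $W\in\cX_0$ put
\[
a=\bP\xi\in\cV,\qquad\fn=\|\sigma\|_{L^2}+\|\xi-a\|_{H^1}.
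\]
Along the linear flow, $\partial_ta=v$, while $\sigma$ and $\xi-a$ are constant. Set
\[
\sB_\gamma=\gamma^2\fm+\gamma\fd+\fe,\qquad\sB'_\gamma=2\gamma\fm+\fd,\qquad\gamma_*=1+\sqrt{g\|\rho_0'/\rho_0\|_{L^\infty}}.
\]
Then $\sB_\gamma$ is positive definite for $\gamma>\gamma_*-1$, and $\sB'_\gamma(\varphi)\gtrsim\gamma\|\varphi\|_{H^1}^2$ for $0<\gamma\le\gamma_*$. For constant $\gamma$ and $z=v-\gamma a$, equation \eqref{Weak} reads
\begin{equation}\label{Eqz}
\fm(\partial_tz,\varphi)+(\gamma\fm+\fd)(z,\varphi)+\sB_\gamma(a,\varphi)=\ff(\varphi),
\end{equation}
where $\ff(\varphi)=-\fe(\xi-a,\varphi)-g\int\sigma\varphi_3$ satisfies $\|\ff\|_{\cV'}\lesssim\fn$. Moreover,
\begin{equation}\label{Eqa}
a(t)=e^{\gamma t}a(0)+\int_0^te^{\gamma(t-s)}z(s)\,ds.
\end{equation}
On the time interval $(0,1)$, and for $0\le\gamma\le\gamma_*$, we have
\begin{align}
\|W(0)\|_w&\lesssim\|v\|_{L^2_tH^1}+\|a\|_{L^2_tH^1}+\fn,\label{Obs1}\\
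\|\sB_\gamma(a(0),\cdot)\|_{\cV'}&\lesssim\|z\|_{L^2_tH^1}+\fn.\label{Obs2}
\end{align}
Indeed, the right side of \eqref{Obs1} controls $a$ in $H^1_tH^1$, hence $a(0)$ in $H^1$. By \eqref{Weak} with $\varphi=v$, its square controls $\fm(v)$ in $W^{1,1}(0,1)$, hence $\fm(v(0))$. For \eqref{Obs2}, multiply \eqref{Eqz} by $t(1-t)$, integrate by parts in time and insert \eqref{Eqa}.

For $0<\gamma\le\gamma_*$ we define
\begin{equation}\label{DefQ}
Q_\gamma(W)=-\fm(v-\gamma a)-\sB_\gamma(a)-K\gamma^{-2}\fn^2.
\end{equation}
The constant $K$ depends only on $\mu,g,L,\rho_0$ and is taken large enough for Lemmas \ref{LemMono} and \ref{LemStep}(3). The form $Q_\gamma$ is bounded for $\|\cdot\|_w$, uniformly for $\gamma$ away from $0$.

\begin{lemma}\label{LemMono}
Let $\gamma=\gamma(t)=b-\beta t$, $z=v-\gamma a$ and $Q(t)=Q_{\gamma(t)}(\cT_tW)$. As long as $0<\gamma\le\gamma_*$ and $0\le\beta\le\gamma^2/2$,
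\begin{equation}\label{Mono}
Q'-2\gamma Q\gtrsim\gamma\big(\|z\|_{H^1}^2+\fn^2+\beta\|a\|_{H^1}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For frozen $\gamma$, use \eqref{Eqz} with $\varphi=z$ and $\partial_ta=z+\gamma a$. Adding $-\beta\partial_\gamma Q_\gamma$, we find
\[
Q'-2\gamma Q=2\sB'_\gamma(z)+2K\gamma^{-1}\fn^2-2\ff(z)+\beta\big(\sB'_\gamma(a)-2\fm(a,z)-2K\gamma^{-3}\fn^2\big).
\]
We have $2|\ff(z)|\le\sB'_\gamma(z)+C\gamma^{-1}\fn^2$, with $C$ independent of $\gamma$ and $K$. Since $\beta\le\gamma^2/2$,
\[
2\beta|\fm(a,z)|\le\tfrac\beta2\sB'_\gamma(a)+\tfrac14\sB'_\gamma(z),\qquad2\beta K\gamma^{-3}\le K\gamma^{-1}.
\]
It suffices to take $K\ge C+1$.
\end{proof}

\begin{lemma}\label{LemStep}
For $0<\gamma<\gamma_*$ there is $c_\gamma>0$ such that the following hold for all $W\in\cX_0$.
\begin{enumerate}
\item If $\gamma\le b\le\gamma_*$, $Q_b(W)\ge0$ and $0\le\beta\le c_\gamma$, then $Q_{b-\beta}(\cT W)\ge c_\gamma\beta\|W\|_w^2$.
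\item If $0<\omega\le1$ and
\begin{equation}\label{Gap}
\|\sB_\gamma(a,\cdot)\|_{\cV'}\ge\omega\|a\|_{H^1},
\end{equation}
then $Q_\gamma(\cT W)\ge e^{2\gamma}Q_\gamma(W)+c_\gamma\omega^2\|W\|_w^2$.
\item If $Q_\gamma(W)\ge\kappa\|W\|^2$ with $\kappa>0$, then $\max_{t\le1}\|v_W(t)\|_{L^2}\ge c_\gamma\kappa\|W\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\beta\le\min(\gamma/2,\gamma^2/8,1)$, Lemma \ref{LemMono} applies on $[0,1]$, where $b-\beta t\ge\gamma/2$. It shows that $Q(t)\ge0$. Integrate \eqref{Mono} and use \eqref{Obs1}, with $v=z+(b-\beta t)a$.

(2) By \eqref{Gap} and \eqref{Obs2}, $\omega\|a(0)\|_{H^1}\lesssim\|z\|_{L^2_tH^1}+\fn$. By \eqref{Eqa} and \eqref{Obs1}, the same bound holds for $\omega\|W\|_w$. Now integrate \eqref{Mono} with $\beta=0$.

(3) We use $Q_\gamma(W)\ge0$ and then \eqref{Obs2} with parameter $0$. At $t=0$ this gives
\[
c\gamma^2\|a\|_{H^1}^2+K\gamma^{-2}\fn^2\le-\fe(a)\le C\big(\|v\|_{L^2_tH^1}+\fn\big)\|a\|_{H^1},
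\]
with $c,C$ independent of $\gamma$ and $K$. For $K\ge C^2/(2c)$ the term containing $\fn$ is absorbed, and $\gamma^2\|a(0)\|_{H^1}\lesssim\|v\|_{L^2_tH^1}$. Interpolating $H^1$ between $L^2$ and $H^2$, we obtain
\[
\kappa\|W\|^2\le-\fe(a(0))\lesssim\|a(0)\|_{L^2}^2\lesssim\gamma^{-4}\|W\|\max_{t\le1}\|v(t)\|_{L^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{LemRate}
Let $0<\gamma<\gamma_*$ and $W\in\cX_0$. If $Q_\gamma(\cT_tW)\le0$ for all $t\ge0$, then
\begin{equation}\label{Slow}
\|\cT_tW\|\le C_\gamma(1+t)^2e^{\gamma t}\|W\|,
\end{equation}
and so $\lambda(W)\le\gamma$. If $Q_\gamma(\cT_{t_0}W)>0$ for some $t_0$, then $Q_\gamma(\cT_tW)>0$ for all $t\ge t_0$, and $\lambda(W)>\gamma$.
\end{lemma}

\begin{proof}
In the first case, \eqref{Mono} with $\beta=0$ gives $\int_0^\infty e^{-2\gamma t}\|z\|_{H^1}^2dt\le C_\gamma\|W\|_w^2$. By \eqref{Eqa} and by \eqref{Obs1} on $(n,n+1)$, we get $\|\cT^nW\|_w\le C_\gamma(1+n)^{1/2}e^{\gamma n}\|W\|_w$. By \eqref{LY},
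\[
\|\cT^{n+1}W\|\le e^\gamma\|\cT^nW\|+C_\gamma\|\cT^nW\|_w,
\]
and iteration proves \eqref{Slow}.

In the second case, positivity persists by \eqref{Mono}. Also $Q_b(\cT_{t_0}W)>0$ for some $b\in(\gamma,\gamma_*)$. Hence $\|a(t)\|_{L^2}^2\gtrsim Q_b(\cT_tW)\ge ce^{2bt}$ for $t\ge t_0$. Since $\partial_ta=v$, this forces $\lambda(W)\ge b$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmLin}}\label{SecProofLin}

\textbf{Part 1.} If $\sB_\gamma\ge0$, then $Q_\gamma\le0$. So Lemma \ref{LemRate} gives $\Lambda\le\gamma_*-1$, and $\Lambda=0$ when \eqref{H2} fails. The set $\{\lambda(V)\le\gamma\}$ is a subspace by definition. For $0<\gamma<\gamma_*$ its complement is the open set $\bigcup_t\{V:Q_\gamma(\cT_t\iota V)>0\}$. The case $\gamma=0$ follows by intersection, and the case $\gamma\ge\gamma_*$ is trivial.

Assume \eqref{H2}. For $0\ne\phi\in C_c^\infty(\R_-)$ supported in $\{\rho_0'>0\}$, consider the divergence free field
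\begin{equation}\label{Test}
\varphi=\big(-L\phi'(x_3)\sin(x_1/L),\ 0,\ \phi(x_3)\cos(x_1/L)\big).
\end{equation}
Then $\fe(\varphi)<0$, and therefore
\begin{equation}\label{QTest}
Q_\gamma(0,\varphi,0)=-2\gamma^2\fm(\varphi)-\gamma\fd(\varphi)-\fe(\varphi)>0
\end{equation}
for small $\gamma$. The data $\fp(0,\varphi,0)=(-\rho_0'\varphi_3,0,0)$ thus span an infinite dimensional space all of whose nonzero elements have $\lambda(V)>0$. This proves (1).

\textbf{Part 2.} Assume also \eqref{H3}. The form $\int(\rho_0')_+\varphi_3^2$ is then compact on $\cV$. Thus $\sB_\gamma$, for $\gamma>0$, is a compact perturbation of a coercive form which is at least $\gamma^2\fm$. It is Fredholm of index zero from $\cV$ to $\cV'$, and its spectrum relative to $\fm$ is discrete below $\gamma^2$. Consider the min-max values
\[
\Lambda_j(\gamma)=\inf_{E\subset\cV,\ \dim E=j}\ \max_{\varphi\in E\setminus\{0\}}\frac{\sB_\gamma(\varphi)}{\fm(\varphi)}.
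\]
They increase strictly with $\gamma$, and they are continuous because $\gamma\fd\le\sB_\gamma+C\fm$. Each is positive at $\gamma_*$ and, by \eqref{Test}, negative for small $\gamma$. Let $\lambda_j$ be the zero of $\Lambda_j$. For each $\gamma>0$ only finitely many $\Lambda_j(\gamma)$ are nonpositive, so $\lambda_j$ decreases to $0$. The kernel of $\sB_\gamma$ has dimension $\#\{j:\lambda_j=\gamma\}$. The maximal dimension of a subspace on which $\sB_\gamma$ is negative definite is $\#\{j:\lambda_j>\gamma\}$.

Choose $\varphi_j\in\ker\sB_{\lambda_j}$ so as to obtain a $\sB'_{\lambda_j}$-orthonormal basis of each kernel. The field $\varphi_j$ solves \eqref{StatWeak} with
\[
R=0,\qquad h=\lambda_j^{-1}g\rho_+\varphi_{j,3}e_3,\qquad f=(1-\lambda_j)\rho_0\varphi_j+\lambda_j^{-1}g\rho_0'\varphi_{j,3}e_3-\partial_3h.
\]
Lemma \ref{LemStat}, used twice, shows that $\varphi_j\in H^3$ and that $G_j=(0,\varphi_j,\lambda_j\varphi_j)\in\cX_0$ satisfies $\cT_tG_j=e^{\lambda_jt}G_j$. Put $V_j=\fp G_j$ and
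\[
\ell_j(W):=\ell_j(\fp W)=\fm(v,\varphi_j)-\lambda_j^{-1}\Big(\fe(\xi,\varphi_j)+g\int_\Omega\sigma\varphi_{j,3}\Big).
\]
This functional is bounded for $\|\cdot\|_w$. Equation \eqref{Weak} and $\sB_{\lambda_j}(\varphi_j,v)=0$ give $\ell_j(\cT_tW)=e^{\lambda_jt}\ell_j(W)$. Hence $\ell_i(G_j)=0$ if $\lambda_i\ne\lambda_j$. If $\lambda_i=\lambda_j$, then $\ell_i(G_j)=\sB'_{\lambda_j}(\varphi_i,\varphi_j)=\delta_{ij}$.

For $\lambda>0$, the projection $\Pi_\lambda W=\sum_{\lambda_j\ge\lambda}\ell_j(W)G_j$ commutes with $\cT_t$. We claim that
\begin{equation}\label{Dicho}
\|\cT_t(\Id-\Pi_\lambda)W\|\le Ce^{\lambda't}\|W\|\qquad\text{for some }\lambda'\in(0,\lambda).
\end{equation}
Choose $\gamma<\min(\lambda,\gamma_*)$ larger than all those $\lambda_j$ which are smaller than $\lambda$. By \eqref{Slow}, it suffices to show that $Q_\gamma\le0$ on $\ker\Pi_\lambda$. Suppose that $\Pi_\lambda W=0$ and $Q_\gamma(W)>0$, and let $E=\operatorname{ran}\Pi_\lambda\oplus\R W$. A nonzero $G\in E$ either is a multiple of $W$, or has $\ell_j(G)\ne0$ for some $\lambda_j>\gamma$ and so violates \eqref{Slow}. In both cases $Q_\gamma(\cT_tG)>0$ from some time on. As positivity persists and the unit sphere of $E$ is compact, a single time $t$ works for all $G$. At that time $\sB_\gamma(a(t))<0$ for every $G\in E\setminus\{0\}$. So $\sB_\gamma$ is negative definite on a space of dimension $\#\{j:\lambda_j>\gamma\}+1$, a contradiction.

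If all $\ell_j(W)$ vanish, \eqref{Dicho} gives $\lambda(W)=0$. Otherwise let $\lambda=\max\{\lambda_j:\ell_j(W)\ne0\}$. Then $e^{-\lambda t}\cT_tW$ tends in $\cX$ to $\Pi_\lambda W$, whose velocity $\lambda\sum_{\lambda_j=\lambda}\ell_j(W)\varphi_j$ is nonzero. This proves (2).\qed

\section{A priori estimates}\label{SecApriori}

\subsection{The nonlinear flow over a unit of time}\label{SecLocal}

\begin{lemma}\label{LemF}
Let $Z,Z'$ satisfy $\partial_t\sigma=0$ and $\partial_t\xi=v$, with $\tn Z$ and $\tn{Z'}$ small. Then, uniformly in $\tau\le1$,
\begin{equation}\label{FEst}
\|F(Z)-F(Z')\|_\bF\lesssim(\tn Z+\tn{Z'})\,\tn{Z-Z'}.
\end{equation}
The map $\mathcal N:W\mapsto(R,\dv R,h)$ is smooth from a neighbourhood of $0$ in $\cX$ into $H^1$, and
\begin{equation}\label{NEst}
\|\mathcal N(W)-\mathcal N(W')\|_{H^1}\lesssim(\|W\|+\|W'\|)\|W-W'\|.
\end{equation}
Both estimates remain valid, uniformly in $M\ge1$, if all norms are taken over $\Omega_M=\fT^2\times(-M,0)$, or all over $\Omega\setminus\overline{\Omega}_M$.
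\end{lemma}

\begin{proof}
On each of these domains, multiplication maps $H^2\times H^l$ to $H^l$ for $l=0,1,2$, with uniform constants. Hence $\mathbb B=C_tH^2\cap H^1_tH^2$ is an algebra, which acts by multiplication on $L^2_tH^1$ and $L^2_tH^2$. It also acts on $\bE^1$ and on $C_tH^1\cap H^1_tH^1$, because
\[
\|\partial_t(BG)\|_{L^2_tH^l}\lesssim\|\partial_tB\|_{L^2_tH^2}\|G\|_{C_tH^l}+\|B\|_{C_tH^2}\|\partial_tG\|_{L^2_tH^l}\qquad(l=0,1).
\]
We have $\|\sigma\|_{\mathbb B}+\|\nabla\xi\|_{\mathbb B}\lesssim\tn Z$. Let $B$ stand for any convergent power series in $\nabla\xi$ without constant term. Such a series is a Lipschitz function of $\nabla\xi$ near $0$ in $\mathbb B$. By \eqref{EqF}, $f$ is a sum of terms
\[
\sigma\partial_tv,\quad B\nabla q,\quad B\nabla^2v,\quad\nabla(B\nabla v),\quad B\nabla(B\nabla v),\quad B\rho_0'\xi_3.
\]
The field $R$ has the form $Bv$. Both $h$ and, by the Piola identity, $\dv R$ have the form $B\nabla v$. Since $\nabla v\in\bE^1$, \eqref{FEst} follows. The same argument with $H^2$ in place of $\mathbb B$ gives the assertions on $\mathcal N$.
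\end{proof}

Let $\cS(R,h)$ be the stationary Stokes lifting of Lemma \ref{LemStat}, and define
\[
\cC W=\big(\sigma,\ \xi,\ v-\cS(R(W),h(W))\big).
\]
By \eqref{NEst}, $\cC$ is a smooth diffeomorphism near $0\in\cX$, with $\cC0=0$ and
\begin{equation}\label{CEst}
\|(\cC W-\cC W')-(W-W')\|\lesssim(\|W\|+\|W'\|)\|W-W'\|.
\end{equation}
The lifting satisfies \eqref{Compat}, so $W$ is compatible if and only if $\cC W\in\cX_0$. Since $\cC$ changes only the velocity, $\iota^{-1}\cC\iota$ is a chart from $\cM_\ve$ onto an open subset of $\cU_0$. In particular $\iota^{-1}\cC^{-1}(\delta\iota V)=\delta V+O(\delta^2)$ is compatible for $V\in\cU_0$.

\begin{proposition}\label{PropFlow}
There is $r_0>0$ such that each compatible $W$ with $\|W\|\le r_0$ generates a unique solution $\Phi_tW$ on $[0,1]$. It is compatible at all times. For two such data,
\begin{equation}\label{FlowEst}
\sup_{t\le1}\|\Phi_tW-\Phi_tW'-\cT_t(\cC W-\cC W')\|\lesssim(\|W\|+\|W'\|)\|W-W'\|,
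\end{equation}
and the solutions satisfy $\tn{Z-Z'}\lesssim\|W-W'\|$.
\end{proposition}

\begin{proof}
Take $r_1$ small and $r_0\ll r_1$. Consider the set of $Z$ with initial value $W$ such that $\partial_t\sigma=0$, $\partial_t\xi=v$ and $\tn Z\le r_1$. It is nonempty: extend the initial velocity to $\fT^2\times\R$ and apply the heat semigroup. Map $Z$ to the solution of \eqref{EqL} with initial value $W$ and right side $F(Z)$. Condition \eqref{Compat} holds at $t=0$ because $W$ is compatible. By \eqref{LinEst} and \eqref{FEst}, this is a contraction, and its fixed point satisfies $\tn Z\lesssim\|W\|$.

The same argument works on each $(0,\tau)$. For any other solution, the norm on $(0,\tau)$ is continuous in $\tau$ and is below $r_1$ for small $\tau$. As long as it is at most $r_1$, that solution equals the fixed point, whose norm is at most $r_1/2$. This proves uniqueness. Condition \eqref{Compat} holds for almost all $t$, hence for all $t$ by continuity.

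Estimates \eqref{LinEst} and \eqref{FEst} give $\tn{Z-Z'}\lesssim\|W-W'\|$. Finally, the expression on the left of \eqref{FlowEst} solves \eqref{EqL} with right side $F(Z)-F(Z')$, and its initial value is bounded by \eqref{CEst}.
\end{proof}

\subsection{Change of labels}

Let $\psi$ be a diffeomorphism of $\overline\Omega$ with $\psi-\Id$ small in $H^3$. The state
\[
\cR_\psi W=W\circ\psi+(\rho_0\circ\psi_3-\rho_0,\ \psi-\Id,\ 0)
\]
describes the same fluid as $W$, with $X$ replaced by $X\circ\psi$. In particular, $\cR_\psi$ preserves compatibility.

\begin{lemma}\label{LemLabel}
\begin{enumerate}
\item The map $\cR_\psi$ sends solutions to solutions. With $\alpha=\|\psi-\Id\|_{H^3}$, for all $G\in\cX$,
\[
\|G\circ\psi\|\le(1+C\alpha)\|G\|,\qquad\|G\circ\psi-G\|_w\lesssim\alpha\|G\|,\qquad\|\cR_\psi G\|\lesssim\|G\|+\alpha.
\]
\item Every small $W\in\cX$ describes a fluid lying below a graph. The corresponding $U\in\cU$ depends continuously on $W$, and $\iota U=\cR_\psi W$ with $\|\psi-\Id\|_{H^3}\lesssim\|W\|$. Consequently $\cE(U)\lesssim\|W\|$ and $\|u-v\|_{L^2}\lesssim\|W\|^2$.
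\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\|\psi-\Id\|_{W^{1,\infty}}\lesssim\alpha$. In the chain rule for $\nabla^l(f\circ\psi)$, $l\le3$, the terms containing $\nabla^2\psi$ are estimated in $L^4\times L^4$, and the term containing $\nabla^3\psi$ in $L^\infty\times L^2$. This gives $\|f\circ\psi\|_{H^l}\le(1+C\alpha)\|f\|_{H^l}$, so the class of solutions is preserved. The maps $\psi_s=\Id+s(\psi-\Id)$, $0\le s\le1$, send $\Omega$ injectively into itself with Jacobian close to $1$, and
\[
f\circ\psi-f=\int_0^1(\nabla f\circ\psi_s)\cdot(\psi-\Id)\,ds.
\]
Applied to $\sigma,\xi,\nabla\xi$ and $v$, this proves the second bound. The third uses in addition the chain rule and the Lipschitz continuity of $\rho_0,\rho_0',\rho_0''$.

(2) The map $Y=(X_1,X_2,x_3)$ is a diffeomorphism of $\overline\Omega$, and $X\circ Y^{-1}=\Id+(\xi_3\circ Y^{-1})e_3$. So $X(\Omega)$ is the region below the graph of $\eta=(\xi_3\circ Y^{-1})|_\Gamma$. Take $\psi=X^{-1}\circ\Theta$. We have
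\[
\nabla(Y^{-1})=(\nabla Y)^{-1}\circ Y^{-1},\qquad\psi-\Id=\theta e_3-\xi\circ\psi,\qquad\nabla\psi=((\nabla X)^{-1}\circ\psi)\nabla\Theta.
\]
The product estimates of (1) and the trace theorem now bound, in turn, $Y^{-1}-\Id$ in $H^3$, $\eta$ in $H^{5/2}(\Gamma)$ and $\psi-\Id$ in $H^3$ by $C\|\xi\|_{H^3}$. Continuity follows from the same formulas. Indeed, for $p<\infty$, $f\circ\psi$ is continuous in $L^p$ under $L^p$ convergence of $f$ and uniform convergence of uniformly bi-Lipschitz maps $\psi$, by density of compactly supported continuous functions.
\end{proof}

\subsection{Perturbations at great depth}

This subsection is needed only for Theorem \ref{ThmGeneric} when \eqref{H3} fails. For a bounded sequence $(G^i)$ in any of our spaces, let $[G^i]$ be the supremum over $M$ of the upper limit, as $i\to\infty$, of its norm over $\Omega_M$. We say that $(G^i)$ \emph{sinks} if $[G^i]=0$. A sinking perturbation does not interact with a fixed solution in the limit.

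\begin{lemma}\label{LemDeep}
After decreasing $r_0$, let $W$ and $W^i$ be compatible with norms at most $r_0$, and put $D^i=\cC W^i-\cC W$. Then $(D^i)$ sinks if and only if $(W^i-W)$ does. In that case $(\Phi_1W^i-\Phi_1W)$ sinks and, as $i\to\infty$,
\begin{equation}\label{DeepEst}
\|W^i-W-D^i\|+\|\Phi_1W^i-\Phi_1W-\cT D^i\|\lesssim\|D^i\|^2+o(1).
\end{equation}
If $(G^i)$ sinks in $\cX$ and $\psi$ is a fixed map as in Lemma \ref{LemLabel}, then $(G^i\circ\psi)$ sinks and $\|G^i\circ\psi-G^i\|_w\to0$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_1(x_3/M)$, where $\chi_1$ is smooth, equals $1$ on $[-1,0]$ and vanishes below $-2$. Let $(W,q)$ solve \eqref{EqL}. The function $(v-R)_3$ has zero horizontal mean, so we may define
\[
q_\chi=\chi(q-\bar q)+\bar q(0)-\int_{x_3}^0\chi\bar q',\qquad R_\chi=\chi R+\chi'\big(\nabla_h\Delta_h^{-1}(v-R)_3,\ 0\big).
\]
Then $q_\chi=q$ on $\Omega_M$, and
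\[
\nabla q_\chi=\chi\nabla q+\chi'(q-\bar q)e_3,\qquad\dv R_\chi=\chi\dv R+\chi'v_3=\dv(\chi v).
\]
Also $\|q-\bar q\|_{H^1}\lesssim\|\nabla q\|_{L^2}$. Hence $(\chi W,q_\chi)$ solves \eqref{EqL} with a right side that differs from $\chi F$ by $O(M^{-1})(\tn Z+\|F\|_\bF)$ in $\bF$. Apply \eqref{LinEst} along a bounded sequence of solutions, let $i\to\infty$ and then $M\to\infty$. We obtain
\[
[Z^i]\lesssim[W^i(0)]+[F^i].
\]
The same cutoff and Lemma \ref{LemStat} with $l=1$ give $[\cS(R^i,h^i)]\lesssim[(R^i,\dv R^i,h^i)]$, with norms in $H^2$ and $H^1$ respectively.

We return to the states in the lemma, with solutions $Z,Z^i$. Lemma \ref{LemF} on $\Omega_M$ yields
\[
[W^i-W-D^i]\lesssim r_0[W^i-W],\qquad[Z^i-Z]\lesssim[W^i-W]+r_0[Z^i-Z].
\]
For small $r_0$ this proves the assertions on sinking. When $(Z^i-Z)$ sinks, $F(Z^i)-F(Z)$ tends to $0$ on each $\Omega_M$. Below $\Omega_M$ we use \eqref{FEst} and the fact that the norm of the fixed solution $Z$ there tends to $0$ as $M\to\infty$. Thus $\|F(Z^i)-F(Z)\|_\bF\lesssim\|D^i\|^2+o(1)$. The same bound holds for $\mathcal N(W^i)-\mathcal N(W)$ in $H^1$. Estimate \eqref{DeepEst} now follows as \eqref{CEst} and \eqref{FlowEst} did.

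The sequence $(G^i\circ\psi)$ sinks because $|\psi-\Id|\le1$. For the last claim, split $G^i=\chi G^i+(1-\chi)G^i$. The first part tends to $0$ in $\cX$. For the second, the proof of the weak bound in Lemma \ref{LemLabel}(1) involves only the $W^{1,\infty}$ norm of $\psi-\Id$ below depth $M-1$, which tends to $0$ as $M\to\infty$.
\end{proof}

\section{Nonlinear instability}\label{SecNonlin}

\subsection{Invariant cones}

A pair $(D,D')$ in $\cX_0$ is called an \emph{$\epsilon$-step} if
\[
\|D'\|\le\|\cT D\|+\epsilon\|D\|,\qquad\|D'-\cT D\|_w\le\epsilon\|D\|.
\]
We do not ask that $D'-\cT D$ be small in the strong norm, because a change of labels does not have this property. Given $\gamma$ and $\kappa$, put
\[
\sH(D)=Q_\gamma(D)-\kappa\|D\|^2.
\]

\begin{lemma}\label{LemCone}
Let $0<\gamma<\gamma_*$ and $0<\omega\le1$. For each sufficiently small $\kappa>0$ there are $\epsilon,c>0$ such that every $\epsilon$-step $(D,D')$ in which $D$ satisfies \eqref{Gap} obeys
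\begin{equation}\label{Cone}
\sH(D')\ge e^{2\gamma}\sH(D)+c\|D\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For small $\epsilon$, \eqref{LY} gives $\|D'\|^2\le e^\gamma\|D\|^2+C_\gamma\|D\|_w^2$. Lemma \ref{LemStep}(2) gives
\[
Q_\gamma(D')\ge e^{2\gamma}Q_\gamma(D)+c_\gamma\omega^2\|D\|_w^2-C_\gamma\epsilon\|D\|^2.
\]
If $\kappa C_\gamma\le c_\gamma\omega^2$, then $\sH(D')-e^{2\gamma}\sH(D)\ge\big(\kappa(e^{2\gamma}-e^\gamma)-C_\gamma\epsilon\big)\|D\|^2$. Now take $\epsilon$ small.
\end{proof}

Condition \eqref{Gap} holds for all $D$ if $\sB_\gamma$ is invertible. The next proposition dispenses with this spectral gap.

\begin{proposition}\label{PropGrowth}
Let $0<\gamma<b<\gamma_*$ and $C_1\ge1$. For each sufficiently small $\kappa>0$ there is $C$ such that the following holds for all small $r>0$. Let $D_0,\dots,D_n\in\cX_0$ have norms at most $r$, with $Q_b(D_0)\ge0$ and $\sH(D_0)>0$. Suppose that, for $j<n$,
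\begin{equation}\label{Pseudo}
\|D_{j+1}\|\le\|\cT D_j\|+C_1r\|D_j\|,\qquad\|D_{j+1}-\cT D_j\|_w\le C_1\|D_j\|^2+\alpha_j,
\end{equation}
where $\alpha_j\ge0$ and $\sum_j\alpha_j\le r\|D_0\|$. Then $\sH(D_n)>0$ and
\begin{equation}\label{Growth}
\|D_j\|\le Ce^{-\gamma(i-j)}\|D_i\|\qquad(0\le j\le i\le n).
\end{equation}
\end{proposition}

\begin{proof}
Put $b'=(\gamma+b)/2$. If $Q_{b''}(D)\ge0$ for some $b''\ge b'$, then $\sB_{b''}(a)\le0$, and therefore
\begin{equation}\label{FreeGap}
-\sB_\gamma(a)\ge(\sB_{b''}-\sB_\gamma)(a)\ge(b'-\gamma)\sB'_\gamma(a).
\end{equation}
So $D$ satisfies \eqref{Gap} with $\omega=\omega(\gamma,b)$. Take $\kappa,\epsilon,c$ from Lemma \ref{LemCone} for this $\omega$. With a constant $C_2$ chosen below, set
\[
\epsilon_j=C_1\|D_j\|+\frac{\alpha_j}{\|D_j\|},\qquad b_i=b-C_2\sum_{j<i}\epsilon_j.
\]
We prove by induction on $i\le n$ that $\sH(D_i)>0$, that $b_i\ge b'$, that $Q_{b_i}(D_i)\ge0$, and that \eqref{Cone} holds for the pairs $(D_j,D_{j+1})$ with $j<i$. This is true for $i=0$. Assume it up to $i$. For $j<i$ we get
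\[
c\|D_j\|^2\le\sH(D_{j+1})\le e^{-2\gamma(i-j-1)}\sH(D_i).
\]
So \eqref{Growth} holds up to the index $i$, with $C$ depending only on $\gamma$ and $c$.

Suppose $i<n$. By \eqref{Growth}, $\sum_{j\le i}\|D_j\|=O(r)$ and $\|D_0\|\le C\|D_j\|$ for $j\le i$. Hence $\sum_{j\le i}\epsilon_j\le C'r$, with $C'$ independent of $i$, $r$ and $C_2$. For small $r$ it follows that $b_{i+1}\ge b'$, that $C_2\epsilon_i\le c_\gamma$, and that $(D_i,D_{i+1})$ is an $\epsilon$-step. By \eqref{FreeGap}, this step satisfies \eqref{Cone}, so $\sH(D_{i+1})>0$. Lemma \ref{LemStep}(1) with $\beta=C_2\epsilon_i$ gives
\[
Q_{b_{i+1}}(D_{i+1})\ge c_\gamma C_2\epsilon_i\|D_i\|_w^2-C_\gamma\epsilon_i\|D_i\|^2.
\]
Since $\sH(D_i)>0$, we have $\kappa\|D_i\|^2\le C_\gamma\|D_i\|_w^2$. The right side is thus nonnegative for $C_2=C_\gamma^2/(c_\gamma\kappa)$, and the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{ThmNonlin}}

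By \eqref{CEst} and \eqref{FlowEst}, near $0\in\cX_0$ we have
\begin{equation}\label{Map}
\cC\Phi_1\cC^{-1}=\cT+\cG,\qquad\cG(0)=0,\qquad\|\cG(D)-\cG(D')\|\lesssim(\|D\|+\|D'\|)\|D-D'\|.
\end{equation}
For a small compatible datum $U$, let $D_0=\cC\iota U$ and $D_{n+1}=\cT D_n+\cG(D_n)$. If $D_0,\dots,D_n$ are small, the solution exists on $[0,n+1]$. By \eqref{FlowEst} and Lemma \ref{LemLabel}(2),
\begin{equation}\label{Vel}
\cE(U(n+t))\lesssim\|D_n\|,\qquad\|u(n+t)-v_{D_n}(t)\|_{L^2}\lesssim\|D_n\|^2\qquad(0\le t\le1).
\end{equation}
In Steps 1--3 we take $U=U^\delta$ and write $W=\iota V$ and $\lambda=\lambda(V)$. For fixed $n$, we have $D_n/\delta\to\cT^nW$ in $\cX$ as $\delta\to0$. Let $n(r)\le\infty$ be the supremum of the $n$ such that $\|D_j\|\le r$ for all $j\le n$.

\textbf{Step 1: escape.} Let $0<\gamma<b<\lambda$. Take $\kappa$ and a small $r$ as in Proposition \ref{PropGrowth}, with $C_1$ given by \eqref{Map}. They depend on $\gamma,b$ but not on $V$. By Lemma \ref{LemRate}, $Q_b(\cT^nW)>0$ for large $n$. By \eqref{FreeGap}, the linear orbit then satisfies \eqref{Cone}. If $\sH(\cT^nW)\le0$ for infinitely many $n$, summation of \eqref{Cone} gives $\sum_ne^{-2\gamma n}\|\cT^nW\|^2<\infty$, contrary to $\lambda>\gamma$. So there is $n_0$ such that $Q_b$ and $\sH$ are positive at $\cT^{n_0}W$, and hence at $D_{n_0}$ for small $\delta$.

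Apply Proposition \ref{PropGrowth} from the index $n_0$ on, with $\alpha_j=0$. As $\|D_{n_0}\|\ge c\delta$, we obtain
\begin{equation}\label{Exit}
n(r)\le\gamma^{-1}|\log\delta|+O(1).
\end{equation}
For $n=n(r)$ we have $\sH(D_n)>0$ and $r<\|D_{n+1}\|\lesssim\|D_n\|$. By Lemma \ref{LemStep}(3) and \eqref{Vel}, there is $T\in[n,n+1]$ such that
\[
\|u^\delta(T)\|_{L^2}\ge(c_\gamma\kappa-Cr)\|D_n\|\gtrsim c_\gamma\kappa r,
\]
provided that $r$ is small in terms of $c_\gamma\kappa$.

\textbf{Step 2: the threshold and the time.} Use Step 1 with $(\gamma,b)=(\lambda_*/4,\lambda_*/2)$ and a fixed admissible radius $r_*$. This defines $\nu$, depending only on $\lambda_*$ and the physical parameters, and $T^\delta\le n(r_*)+1$. For any fixed $r\le r_*$, inequality \eqref{Growth} with $j=n(r)+1$ shows that
\begin{equation}\label{Delay}
n(r_*)\le n(r)+O(1).
\end{equation}
Now use \eqref{Exit} with $\gamma$ arbitrarily close to $\lambda$ and a correspondingly small $r$. This proves \eqref{Escape}.

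\textbf{Step 3: the time under \eqref{H3}.} With $\lambda'$ from \eqref{Dicho}, put
\[
x_n=\Big(\sum_{\lambda_j\ge\lambda}\ell_j(D_n)^2\Big)^{1/2},\qquad y_n=\sup_{i\ge0}e^{-\lambda'i}\|\cT^i(\Id-\Pi_\lambda)D_n\|.
\]
Then $x_n+y_n$ is comparable to $\|D_n\|$, and \eqref{Map} gives
\[
x_{n+1}\ge e^\lambda x_n-C(x_n+y_n)^2,\qquad y_{n+1}\le e^{\lambda'}y_n+C(x_n+y_n)^2.
\]
Since $\Pi_\lambda W\ne0$, there is a fixed $n_1$ such that $y_{n_1}\le x_{n_1}$ and $x_{n_1}\ge c\delta$ for small $\delta$. If $r$ is small, the inequality $y_n\le x_n$ persists for $n_1\le n\le n(r)$, and
\[
x_{n+1}\ge e^\lambda x_n(1-4Cx_n)\ge e^{\lambda/2}x_n.
\]
So $\sum x_n=O(r)$ over this range, and the product of the factors $1-4Cx_n$ is bounded below. Thus $x_n\ge c\delta e^{\lambda n}$ and $n(r)\le|\log\delta|/\lambda+O(1)$. We conclude by \eqref{Delay}.

\textbf{Step 4: part (2).} If \eqref{H2} fails, all the forms $Q_\gamma$ are nonpositive. By \eqref{Slow}, $\|\cT^n\|\le C_\gamma e^{\gamma n}$ for every $\gamma>0$. Suppose that $\|D_j\|\le2C_\gamma e^{\gamma j}\|D_0\|$ for $j<n$. The formula $D_n=\cT^nD_0+\sum_{j<n}\cT^{n-1-j}\cG(D_j)$ gives
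\[
\|D_n\|\le C_\gamma e^{\gamma n}\|D_0\|+Ce^{2\gamma n}\|D_0\|^2.
\]
The bound therefore propagates while $e^{\gamma n}\|D_0\|$ is small, and \eqref{Vel} ends the proof.\qed

\subsection{Proof of Theorem \ref{ThmTrack}}

Let $W=\iota V$, $\Pi=\Pi_{2\lambda}$ and $s_n=\delta e^{\lambda n}$. Let $\nu<e^{-1}$, and let $m$ be the largest integer with $s_m\le\nu$. By Theorem \ref{ThmLin}(2) and \eqref{Dicho}, $\|\cT^nW\|\le Ce^{\lambda n}$. Consider the sequences $(E_n)_{0\le n\le m}$ in $\cX_0$ with $\max_n\|E_n\|/s_n\le1$. Put $\cG_j=\cG(\delta\cT^jW+E_j)$ and
\[
E_n'=\sum_{j<n}\cT^{n-1-j}(\Id-\Pi)\cG_j-\sum_{n\le j<m}\cT^{n-1-j}\Pi\cG_j+(\Id-\iota\fp)\sum_{j<m}\cT^{-1-j}\Pi\cG_j.
\]
Negative powers of $\cT$ are taken on the finite dimensional range of $\Pi$. The last term lies in $\ker\fp$ and is fixed by $\cT$. Hence $E'_{n+1}=\cT E_n'+\cG_n$ and $E_0'\in\iota\cU_0$.

We have $\|\cG_j\|\le Cs_j^2$. By \eqref{Dicho}, the first sum is $O(s_n^2)$. If $2\lambda$ is not one of the $\lambda_j$, the terms of the second sum decay geometrically, and this sum is also $O(s_n^2)$. Otherwise it is $O(s_n^2(m-n))$, and $\lambda(m-n)\le|\log s_n|$. Likewise the last term is $O(\varpi(\delta))$, and $\varpi(\delta)\le\varpi(s_n)$. Therefore
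\[
\|E_n'\|\le C\varpi(s_n)\le C\frac{\varpi(\nu)}{\nu}s_n.
\]
By \eqref{Map}, the same computation shows that $E\mapsto E'$ has Lipschitz constant $C\varpi(\nu)/\nu$ for the norm $\max_n\|E_n\|/s_n$. For small $\nu$ it has a fixed point.

Then $D_n=\delta\cT^nW+E_n$ is an orbit of $\cT+\cG$ with $D_0\in\iota\cU_0$. The datum $U^\delta=\iota^{-1}\cC^{-1}D_0$ has the required properties, by \eqref{CEst} and \eqref{Vel}.

If $2\lambda>\Lambda$, then $\Pi=0$. Given compatible data $U^\delta=\delta V+O(\delta^2)$, add the term $\cT^n(\cC\iota U^\delta-\delta W)=O(s_n^2)$ to $E_n'$. The fixed point now gives the orbit of $\cC\iota U^\delta$, and \eqref{Track} follows in the same way.\qed

\subsection{The difference functions}\label{SecDiff}

Let $U\in\cK_\ve$. Its particles may drift far from their initial positions, so we relabel them at integer times. Put $W_n=\iota U(n)$. By Lemma \ref{LemLabel}(2),
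\[
W_{n+1}=\cR_{\psi_n}\Phi_1W_n,\qquad\|W_n\|+\|\psi_n-\Id\|_{H^3}\lesssim\ve.
\]
Given another small compatible state $W_0'$, we use the \emph{same} changes of labels and define
\[
W'_{n+1}=\cR_{\psi_n}\Phi_1W_n',\qquad D_n=\cC W_n'-\cC W_n\in\cX_0.
\]
This can be continued as long as $\|D_n\|\le r$, where $\ve\le r$ and $r$ is small. The states $\Phi_tW_n'$ describe the solution issued from $W'_0$; we call its velocity $u'$. We have
\begin{equation}\label{Diff}
W'_{n+1}-W_{n+1}=(\Phi_1W_n'-\Phi_1W_n)\circ\psi_n.
\end{equation}
By \eqref{CEst} and \eqref{FlowEst}, $\|D_{n+1}-(\cT D_n)\circ\psi_n\|\lesssim(\ve+\|D_n\|)\|D_n\|$. Lemma \ref{LemLabel}(1) then shows that
\begin{equation}\label{DiffStep}
(D_n,D_{n+1})\text{ is an $\epsilon$-step with }\epsilon\lesssim\ve+\|D_n\|.
\end{equation}

Suppose that, for some $\gamma,\kappa$ and $n$,
\begin{equation}\label{Crit}
\sH(D_n)>0,\qquad\max_{j\le n}\|D_j\|\le r<\|D_{n+1}\|.
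\end{equation}
Then $\|D_n\|\gtrsim r$. Lemma \ref{LemStep}(3), \eqref{FlowEst} and Lemma \ref{LemLabel}(2) give $t\in[0,1]$ with
\[
\|u'(n+t)\|_{L^2}\ge c_\gamma\kappa\|D_n\|-Cr^2-C\ve.
\]
Take $r$ small in terms of $\gamma,\kappa$, and then $\ve$ small in terms of $r$. The right side is then at least a number $\nu=\nu(\gamma,\kappa,r)>\ve$. So \eqref{Crit} implies that the second solution reaches $\|u'\|_{L^2}\ge\nu$, and its datum is not in $\cK_\ve$.

\subsection{Proof of Theorem \ref{ThmGeneric}}

By Proposition \ref{PropFlow} and Lemma \ref{LemLabel}(2), the maps $U\mapsto U(t)$, $t\le1$, are continuous on the compatible data with $\cE(U)\le\ve$. Induction over unit time intervals shows that $\cK_\ve$ is closed in $\cM_\ve$. It remains to approximate each $U\in\cK_\ve$ by data satisfying \eqref{Crit}, and to prove the assertion on the codimension.

\textbf{Case 1: \eqref{H3} holds.} Increase $N$ so that $\lambda_{N+1}<\lambda_N$, and fix $\gamma$ strictly between these numbers. By Section \ref{SecProofLin}, $\sB_\gamma:\cV\to\cV'$ is invertible, so \eqref{Gap} holds on all of $\cX_0$ for some $\omega$. Fix $\kappa$ as in Lemma \ref{LemCone} and then a small $r$. By \eqref{DiffStep}, inequality \eqref{Cone} holds at each step with $\|D_n\|\le r$.

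Write $\ell=(\ell_1,\dots,\ell_N)$. Let $C_N-1$ be the norm of the map $x\mapsto\sum x_j\iota V_j$ from $\R^N$ to $\cX$. Take $W_0'=\iota U'$ with $U'\in\cM_\ve$, and suppose that
\begin{equation}\label{Transv}
0<\|D_0\|\le C_N|\ell(D_0)|.
\end{equation}
Since $\ell$ is bounded for the weak norm, $\|\cT^nD_0\|_w\ge2c_Ne^{\lambda_Nn}\|D_0\|$ for all $n$, with $c_N>0$. For fixed $n$, \eqref{LY}, \eqref{DiffStep} and $\|D_0\|\lesssim\ve$ give
\[
\max_{j\le n+1}\|D_j\|\le C(n)\|D_0\|,\qquad\|D_n-\cT^nD_0\|_w\le C(n)\ve\|D_0\|.
\]
So for $\ve$ small in terms of $n$, we have $\max_{j\le n+1}\|D_j\|\le r$ and $\|D_n\|\ge c_Ne^{\lambda_Nn}\|D_0\|$. Summing \eqref{Cone}, we obtain
\[
e^{-2\gamma(n+1)}\sH(D_{n+1})\ge\sH(D_0)+ce^{-2\gamma(n+1)}\|D_n\|^2\ge\big(c'e^{2(\lambda_N-\gamma)n}-C\big)\|D_0\|^2,
\]
where $c',C$ do not depend on $n,U,U'$. Fix $n$ so that the right side is positive, and then restrict $\ve$. From this index on, \eqref{Cone} makes $\sH(D_j)$ grow geometrically until $\|D_j\|$ exceeds $r$. Thus \eqref{Transv} implies \eqref{Crit}.

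The choice $D_0=\delta\iota V_1$ satisfies \eqref{Transv} and gives the required approximation as $\delta\to0$. Moreover, two distinct elements of $\cK_\ve$ cannot satisfy \eqref{Transv}. Their difference in the chart therefore obeys
\[
|\ell(D_0)|\le\Big\|D_0-\sum_{j\le N}\ell_j(D_0)\iota V_j\Big\|.
\]
So, in the chart $\iota^{-1}\cC\iota$, the set $\cK_\ve$ is the graph of a Lipschitz map from a subset of $\ker\ell$ to $\operatorname{span}(V_1,\dots,V_N)$. Extending each component to a Lipschitz function on $\ker\ell$ gives a submanifold of codimension $N$.

\textbf{Case 2: \eqref{H3} fails.} Since $\rho_0''$ is bounded, there are intervals of a fixed length, tending to $-\infty$, on which $\rho_0'\ge c>0$. Let $\varphi^i$ be vertical translates of one field \eqref{Test}, supported in these layers, and let $G^i=(0,\varphi^i,0)$. This sequence sinks, and $\|G^i\|$ does not depend on $i$. By \eqref{QTest}, we can fix small $0<\gamma<b$ such that $Q_\gamma(G^i)$ and $Q_b(G^i)$ are bounded below by a positive constant. Fix $\kappa$ as in Proposition \ref{PropGrowth}, so small that $\sH(G^i)>0$ for all $i$. Then fix $r$ as required there and in Section \ref{SecDiff}, and take $\ve$ small. None of these choices depends on $U$.

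Fix a small $\delta>0$, and let $D_n^i$ be the differences issued from $D_0^i=\delta G^i$. With $C$ as in \eqref{Growth}, choose an integer $m$ with $Ce^{-\gamma m}r<\delta\|G^i\|$. Let $n_i$ be the largest $n\le m$ such that $\max_{j\le n}\|D_j^i\|\le r$. Passing to a subsequence, we may assume that $n_i=n$ is constant. By \eqref{Diff}, Lemma \ref{LemDeep} and induction on $j$, each sequence $(D_j^i)_i$ with $j\le n$ sinks, and
\[
\|D^i_{j+1}-\cT D^i_j\|_w\lesssim\|D_j^i\|^2+o(1)\qquad(j<n,\ i\to\infty).
\]
Together with \eqref{DiffStep}, this gives \eqref{Pseudo}, where $C_1$ depends only on $\mu,g,L,\rho_0$ and $\sum_j\alpha_j\le r\delta\|G^i\|$ for large $i$. Proposition \ref{PropGrowth} yields $\sH(D_n^i)>0$ and $\delta\|G^i\|\le Ce^{-\gamma n}r$. Hence $n<m$, and \eqref{Crit} holds.

The corresponding initial state satisfies $\|W_0'-W_0\|\le C\delta$. By Lemma \ref{LemLabel}(2), it describes a compatible datum which tends to $U$ in $\cU$ as $\delta\to0$. This completes the proof.\qed

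\appendix
\section{The Stokes system}\label{AppStokes}

A function with zero horizontal mean satisfies $\|f\|_{L^2}\le L\|\nabla_hf\|_{L^2}$. If $\varphi\in\cV$, then $\bar\varphi_3$ is constant and square integrable, hence zero. Splitting $q$ into $\bar q$ and $q-\bar q\in H^1$ therefore gives
\begin{equation}\label{Green}
\int_\Omega\nabla q\cdot\varphi=\int_\Gamma q\varphi_3\qquad(\nabla q\in L^2,\ \varphi\in\cV).
\end{equation}

The divergence free fields in $L^2$ form the $\fm$-orthogonal complement of $\rho_0^{-1}\nabla C_c^\infty(\Omega)$. So $f-\bP f=\rho_0^{-1}\nabla\phi$ with $\nabla\phi\in L^2$ and $\phi|_\Gamma=0$. Let $f\in H^1$. Since $\bP$ commutes with horizontal translations, $\nabla_h\bP f$ and $\nabla_h\nabla\phi$ are bounded in $L^2$ by $C\|f\|_{H^1}$. This controls $\partial_3(\bP f)_i$ for $i=1,2$, and the equation $\dv\bP f=0$ controls $\partial_3(\bP f)_3$. Thus $\bP$ is bounded on $H^1$, and $\cV$ is dense in $\bP L^2$.

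\begin{lemma}\label{LemStat}
For $f,h\in L^2$ and $R\in H^1$ there is a unique $w\in R+\cV$ such that
\begin{equation}\label{StatWeak}
\fm(w,\varphi)+\fd(w,\varphi)=\int_\Omega(f\cdot\varphi-h\cdot\partial_3\varphi)\qquad(\varphi\in\cV).
\end{equation}
It satisfies $\|w\|_{H^1}\lesssim\|f\|_{L^2}+\|h\|_{L^2}+\|R\|_{H^1}$. Let $l\in\{1,2\}$, $f\in H^{l-1}$ and $h,\dv R\in H^l$. Then there is a pressure $\pi$ such that
\[
\rho_0w+\nabla\pi-\mu\dv\bS w=f+\partial_3h\ \text{ in }\Omega,\qquad(\pi\,\Id-\mu\bS w)e_3=h\ \text{ on }\Gamma,
\]
\[
\|w\|_{H^{l+1}}+\|\nabla\pi\|_{H^{l-1}}\lesssim\|f\|_{H^{l-1}}+\|h\|_{H^l}+\|\dv R\|_{H^l}+\|R\|_{H^1}.
\]
When $f=0$ we write $w=\cS(R,h)$.
\end{lemma}

\begin{proof}
The first assertion is the Lax--Milgram theorem. As $\rho_0$ depends only on $x_3$, we can treat the horizontal mean and the remainder separately.

For data depending only on $x_3$, we have $w_3=R_3$, so $w_3'=\dv R$. For $i=1,2$, we have $\rho_0w_i-\mu w_i''=f_i+h_i'$ and $\mu w_i'(0)+h_i(0)=0$. The third component of the equation defines $\pi'$, and that of the boundary condition defines $\pi(0)$. The estimate can be read off from these formulas.

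For data of zero horizontal mean, the divergence has a bounded right inverse from $L^2$ to $H^1$, namely $\nabla\Delta^{-1}$ with the Dirichlet condition on $\Gamma$. So we may replace $R$ by a field with the same divergence and $\|R\|_{H^1}\lesssim\|\dv R\|_{L^2}$. By the closed range theorem there is a unique $\pi\in L^2$ of zero horizontal mean such that \eqref{StatWeak} holds for all $\varphi\in H^1$ after $\int\pi\dv\varphi$ is added to the right side. Moreover,
\[
\|w\|_{H^1}+\|\pi\|_{L^2}\lesssim\|f\|_{(H^1)'}+\|h\|_{L^2}+\|\dv R\|_{L^2}.
\]
Horizontal difference quotients give $\nabla_hw\in H^1$ and $\nabla_h\pi\in L^2$. The divergence equation then controls $\partial_3^2w_3$. The horizontal components of the equation control $\partial_3^2w_1$ and $\partial_3^2w_2$, and the vertical component controls $\partial_3\pi$. This proves the estimate for $l=1$, and integration by parts gives the boundary condition. For $l=2$, apply the case $l=1$ to horizontal difference quotients, and recover $\partial_3^3w$ and $\partial_3^2\pi$ in the same order.
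\end{proof}

\begin{proof}[Proof of Lemma \ref{LemStokes}]
Let $\mathbf A$ be the positive self-adjoint operator on $(\bP L^2,\fm)$ defined by the form $\fm+\fd$ on $\cV$. Then $D(\mathbf A^{1/2})=\cV$. By Lemma \ref{LemStat}, $D(\mathbf A)\subset H^2$ and $D(\mathbf A^{3/2})\subset H^3$ continuously. Conversely, let $y\in H^2\cap\cV$ satisfy $(\bS y)_{13}=(\bS y)_{23}=0$ on $\Gamma$. By \eqref{Green},
\[
\fd(y,\varphi)=\mu\int_\Omega(2\nabla\partial_3y_3-\dv\bS y)\cdot\varphi\qquad(\varphi\in\cV).
\]
So $y\in D(\mathbf A)$ and $\|\mathbf Ay\|_{L^2}\lesssim\|y\|_{H^2}$.

Let $w(t)=\cS(R(t),h(t))$, with pressure $\pi$. The operator $\cS$ is linear and independent of time, so Lemma \ref{LemStat} gives $\|w\|_{\bE^2}+\|\nabla\pi\|_{L^2_tH^1}\lesssim\|F\|_\bF$. By \eqref{Compat}, $y_0=v_0-w(0)$ lies in $D(\mathbf A)$. Put $f_1=f-\partial_3h+\rho_0(w-\partial_tw)\in L^2_tH^1$, and solve
\[
\partial_ty+(\mathbf A-1)y=\bP(\rho_0^{-1}f_1)\in L^2_tD(\mathbf A^{1/2}),\qquad y(0)=y_0.
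\]
By the spectral theorem, $y$ is bounded in $C_tD(\mathbf A)\cap L^2_tD(\mathbf A^{3/2})\cap H^1_tD(\mathbf A^{1/2})$ by $C(\|v_0\|_{H^2}+\|F\|_\bF)$, uniformly in $\tau\le1$. This space embeds in $\bE^2$.

Lemma \ref{LemStat} provides $\pi_1$ with $\rho_0(\mathbf A-1)y=\nabla\pi_1-\mu\dv\bS y$ and $(\pi_1\Id-\mu\bS y)e_3=0$ on $\Gamma$. Also $\rho_0\bP(\rho_0^{-1}f_1)=f_1-\nabla\phi$ with $\phi|_\Gamma=0$. Both $\nabla\pi_1$ and $\nabla\phi$ obey the required bound in $L^2_tH^1$. Then $v=w+y$ and $q=\pi+\pi_1+\phi$ solve the problem. Uniqueness follows from the energy identity, which is justified by \eqref{Green}.
\end{proof}

\end{document}
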